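\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dgen}{\delta_{\mathrm{gen}}}
\newcommand{\dleo}{\delta_{\mathrm{Leo}}}
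\newcommand{\lcyc}{\lambda_{\mathrm{cyc}}}

\begin{document}

\title{The Gross--Kuz'min conjecture for non-cyclotomic $\Zp$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a finite Galois extension of $\Q$ and let $p$ be any prime. We show that Leopoldt's conjecture for $L$ implies the Gross--Kuz'min conjecture for an open and dense set of $\Zp$-extensions of $L$. If $L$ contains an imaginary quadratic field $k$ in which $p$ does not split, we obtain the same conclusion unconditionally for a class of Galois groups with irreducible characters of unbounded degree. For abelian extensions of $k$ we treat every $\Zp$-extension of $k$. The defect is at most one except in the anticyclotomic direction, where we compute it. The proofs combine a canonical partition of the $p$-adic primes of $L$ with the transcendence theorems of Waldschmidt and Roy.
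\end{abstract}

\noindent{\bf MS Classification 2020:} 11R23, 11R27, 11J81

\section{Introduction}

This paper is motivated by the descent step in the Iwasawa theoretic approach to the equivariant Tamagawa Number Conjecture (eTNC). In the form given to it by Burns, Kurihara and Sano \cite{BKS}, descent through a trivial zero needs two ingredients. The first is a formula for a derivative of an Euler system. The second is a finiteness condition which guarantees that the relevant regulator does not vanish.

For elliptic units and a prime $p$ which does not split in the imaginary quadratic field $k$, Bley and Hofer \cite{BH} constructed the derivatives as a pair of $\frp$-units and computed their valuations. Bullach and Hofer \cite{BuHo} then carried out the descent along a suitably chosen $\Zp$-extension of $k$. Bullach and Burns \cite{BB} have since proved the $p$-part of the eTNC for abelian extensions of $k$ and all $p>3$. We study the second ingredient, about which much less is known.

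Let $L$ be a number field and $L_\infty/L$ a $\Zp$-extension with group $\Gamma$. Write $X'$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $L_\infty$ in which all primes above $p$ split completely. The finiteness condition asks for the vanishing of the \emph{defect}
\[
\delta(L_\infty/L):=\mathrm{rank}_{\Zp}X'_\Gamma .
\]
For the cyclotomic extension this is the conjecture of Gross \cite{Gro} and Kuz'min \cite{Ku}. It was proved by Greenberg \cite{Gre} for abelian extensions of $\Q$, and by Maksoud \cite{Ma} for abelian extensions of imaginary quadratic fields and some other fields. See also \cite{HK}. In these results the regulator breaks up into blocks with few rows. For large blocks the same methods give only a fraction of the expected rank.

For other $\Zp$-extensions the defect can be positive (Kisilevsky \cite{Ki}, Jaulent and Sands \cite{JS}). One expects, however, that it vanishes for almost all of them, compare \cite{JS,Kl}. We call this the \emph{generic Gross--Kuz'min conjecture}. It implies that for almost all $\Zp$-extensions the unramified Iwasawa module is semisimple at $T=0$.

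We now state our results in a simplified form. The full versions are Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\begin{mainthm}
Let $p$ be a prime and let $k$ be an imaginary quadratic field in which $p$ does not split.
\begin{enumerate}[label=\alph*)]
\item For every finite Galois extension $L/\Q$, Leopoldt's conjecture for $L$ at $p$ implies the generic Gross--Kuz'min conjecture for $L$ at $p$.
\item Let $L/\Q$ be a finite Galois extension containing $k$, with complex conjugation $c$. Assume that $\chi(c)\le\chi(1)/4$ for each irreducible character $\chi$ of $\Gal(L/\Q)$ of degree at least $3$. Then the generic Gross--Kuz'min conjecture holds for $L$ at $p$.
\item Let $k_\infty/k$ be any $\Zp$-extension other than the anticyclotomic one. Then $\delta(Lk_\infty/L)\le1$ for every finite abelian extension $L/k$, and $\delta(Lk_\infty/L)=0$ if $[L:k]$ is prime to $2(p-1)$.
\end{enumerate}
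\end{mainthm}

Part b) applies to $L=k(E[\ell])$ for every elliptic curve $E/\Q$ and every prime $\ell\ge7$ at which the Galois representation on $E[\ell]$ is surjective. For such fields the cyclotomic regulator can have blocks with about $\ell/2$ rows. We have not found part a) in the literature. In the situation of part c), the closest earlier results are those of \cite{BuHo} and \cite{Ma}, where $L$ is fixed and the $\Zp$-extension is chosen accordingly. Here the $\Zp$-extension is prescribed and the bound is uniform in $L$.

\begin{remark}
These results stop short of the conjectures themselves. We prove no new case of the cyclotomic conjecture or of the eTNC, and part a) is conditional. Excluding the value $1$ in part c) amounts to a case of the $p$-adic strong four exponentials conjecture. The article \cite{ATG} reports an asserted proof of the algebraic independence of $p$-adic logarithms of algebraic numbers. That statement would settle the conjectures of Leopoldt and Gross--Kuz'min and would supersede the Main Theorem. We have not examined the argument, and nothing below depends on it.
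\end{remark}

The proof runs as follows. In Section \ref{sec_partition} we differentiate the relations which hold for a generic $\Zp$-extension. This produces a partition of the $p$-adic primes into $m$ blocks, such that the space of all $\Zp$-extensions decomposes along the blocks up to an error of dimension less than $m$. In the Galois case, a divisibility argument and Roy's rank estimate then give part a). For part b) we show that the error is in fact too large, using the cyclotomic and anticyclotomic directions together. Here we pair each character with its twist by the quadratic character of $k$, so that the rank missing for one is supplied by the other. For part c) we observe that all characters which contribute to the defect satisfy one and the same linear relation.

The application of transcendence theorems to isotypic components goes back to Laurent \cite{La} and Roy \cite{Ro}, among others, and is used for the Gross regulator in \cite{Ma,HK}. The partition is a form of the Dilworth truncation, see \cite{Lo,Li}. We prove what we need of it directly.

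\paragraph{Notation}
We fix embeddings of $\Qb$ into $\mathbb C$ and into an algebraic closure $\K$ of $\Qp$. They determine a complex conjugation $c$ and, for each number field, a prime $w_0$ above $p$. A subscript $\K$ denotes extension of scalars to $\K$. We normalize the $p$-adic logarithm by $\log_p(p)=0$ and extend it $\Qb$-linearly to $\Qb^\times\otimes_\Z\Qb$, which we write additively. Its image in $\K$ is denoted by $\calL$. As usual, $r_1(F)$ and $r_2(F)$ are the numbers of real and complex places of $F$. For real numbers $x,y\ge0$ we put
\[
h(x,y):=\frac{xy}{x+y},\qquad h(0,0):=0 .
\]
The function $h$ is concave, and non-decreasing in each variable.

\section{Formulation of the Main Theorem}

\subsection{The defect of a $\Zp$-extension}

Let $L$ be a number field, $S$ its set of primes above $p$, and $U$ its group of $S$-units. We put
\[
\calH:=\bigoplus_{w\in S}\Hom_{\mathrm{cont}}(L_w^\times,\Qp),\qquad
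H:=\Hom_{\mathrm{cont}}(\Gal(\Qb/L),\Qp).
\]
The space $\calH$ is a module over the algebra $\Qp^S$ of functions on $S$. It is paired with $U$ by $(\lambda,y)\mapsto\sum_w\lambda_w(y)$, and class field theory identifies $H$ with the annihilator of $U$ in $\calH$. One has
\begin{equation}\label{dimH}
\dim H=r_2(L)+1+\dleo(L),
\end{equation}
where $\dleo(L)$ is the Leopoldt defect.

A non-zero $\lambda\in H$ cuts out a $\Zp$-extension $L_\lambda/L$. Let $H^\circ$ be the set of $\lambda\in H$ with $\lambda_w\ne0$ for all $w\in S$. It contains the element $\lcyc:=(\log_p\circ N_{L_w/\Qp})_w$, which cuts out the cyclotomic extension. For $\lambda\in H^\circ$ we define
\[
N(\lambda):=\{f\in\Qp^S : f\lambda\in H\}.
\]

\begin{lemma}\label{lem_defect}
For $\lambda\in H^\circ$, the module $X'$ of $L_\lambda/L$ satisfies $\Hom_{\Zp}(X'_\Gamma,\Qp)\simeq N(\lambda)/\Qp$ canonically. In particular, $\delta(L_\lambda/L)=\dim N(\lambda)-1$.
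\end{lemma}

\begin{proof}
Let $M$ be the largest abelian extension of $L$ inside the field which defines $X'$. Since $\Gamma$ is procyclic, $\Gal(M/L_\lambda)=X'_\Gamma$. An element $\lambda'\in H$ is unramified outside $p$. It therefore factors through $\Gal(M/L)$ if and only if, on the decomposition group of each $w\in S$, it vanishes on the kernel of $\lambda$. This means that $\lambda'_w\in\Qp\lambda_w$ for all $w$. Hence $\Hom(\Gal(M/L),\Qp)=N(\lambda)\lambda$, and the subspace $\Hom(\Gamma,\Qp)$ is $\Qp\lambda$.
\end{proof}

The space $N(\lambda)$ is the kernel of a map $\Qp^S\to\calH/H$ which depends linearly on $\lambda$. Consequently the minimum
\[
\dgen(L):=\min_{\lambda\in H^\circ}\delta(L_\lambda/L)
\]
is attained precisely on a non-empty Zariski open subset $\Omega$ of $H$. The image of $\Omega$ in the projective space of $\Zp$-extensions of $L$ is open and dense in the $p$-adic topology and has full measure. The \emph{generic Gross--Kuz'min conjecture} is the assertion $\dgen(L)=0$.

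\begin{remark}
Let $X$ be the unramified Iwasawa module of $L_\lambda$, where $\lambda\in H^\circ$. The kernel of $X\to X'$ is generated by the Frobenius elements of finitely many primes, so $\Gamma$ acts on it through a finite quotient. If $\delta(L_\lambda/L)=0$, then $T=\gamma-1$ is invertible on $X'\otimes_{\Zp}\Qp$ for a generator $\gamma$ of $\Gamma$. It follows that $T$ and $T^2$ have the same kernel on $X\otimes_{\Zp}\Qp$.
\end{remark}

\subsection{Statement of the Main Theorem}

\begin{theorem}\label{thmA}
For every finite Galois extension $L/\Q$ and every prime $p$ we have
\[
\dgen(L)\le\dleo(L).
\]
\end{theorem}

For an irreducible character $\chi$ of $\Gal(L/\Q)$ we write $\delta_\chi$ for its multiplicity in $(X'_\Gamma)_\K$, where $X'$ belongs to the cyclotomic extension.

\begin{theorem}\label{thmB}
Let $L/\Q$ be a finite Galois extension containing an imaginary quadratic field in which $p$ does not split.
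\begin{enumerate}[label=\alph*)]
\item There is a subfield $F\subseteq L\cap\Qp$ with $\dgen(L)\le r_1(F)-1$.
\item With $\chi$ running over the irreducible characters of $\Gal(L/\Q)$ we have
\[
\dgen(L)\le\sum_{\chi(c)>\chi(1)/4}\chi(1)\,\delta_\chi .
\]
The characters of degree at most $2$ contribute zero to this sum.
\end{enumerate}
\end{theorem}

\begin{remark}
In the example $L=k(E[\ell])$ of the introduction, the Galois group is $\mathrm{GL}_2(\mathbb F_\ell)$ or its product with a group of order $2$. The image of $c$ in $\mathrm{GL}_2(\mathbb F_\ell)$ has eigenvalues $1$ and $-1$. The non-linear irreducible characters have degrees $\ell-1$, $\ell$ and $\ell+1$, and $|\chi(c)|$ is at most $0$, $1$ and $2$, respectively. So $\dgen(L)=0$ for $\ell\ge7$.
\end{remark}

\begin{remark}
The totally even characters cannot be dropped from the sum without proving the conjecture for totally real fields. Indeed, let $L$ be a CM field such that no prime above $p$ splits in $L/L^+$. Then $c$ acts trivially on $S$ and on $U\otimes\Q$, so $H$ contains the whole minus part of $\calH$. Hence $N(\lambda)$ depends only on the plus part of $\lambda$, and $\dgen(L)=\dgen(L^+)$.
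\end{remark}

Now let $k=\Q(\sqrt{d_k})$ be imaginary quadratic with a single prime $\frp$ above $p$, and let $\varphi$ be the non-trivial automorphism of $k_\frp/\Qp$. The powers of $p$ have finite index in the $\frp$-units of $k$. The space $H$ of $k$ therefore consists of the maps
\begin{equation}\label{slope}
\lambda(y)=s\,\log_p\bigl(y\,\varphi(y)\bigr)+\frac{t}{\sqrt{d_k}}\,\log_p\bigl(y/\varphi(y)\bigr),\qquad s,t\in\Qp .
\end{equation}
We call $(s:t)\in\mathbb P^1(\Qp)$ the \emph{slope} of $k_\lambda/k$. The cyclotomic extension is given by $t=0$ and the anticyclotomic extension by $s=0$.

\begin{theorem}\label{thmC}
Let $k$ be an imaginary quadratic field in which $p$ does not split, and let $k_\infty/k$ be a $\Zp$-extension. There is a set $\Sigma$ of non-trivial finite order characters of $\Gal(\Qb/k)$, depending only on $k_\infty$, such that for each finite abelian extension $L/k$
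\[
\delta(Lk_\infty/L)=\#\{\chi\in\Sigma:\chi\text{ factors through }\Gal(L/k)\}.
\]
\begin{enumerate}[label=\alph*)]
\item If $k_\infty/k$ is not anticyclotomic, then $\Sigma$ has at most one element, and such an element takes its values in $\Qp$. If, in addition, the slope is algebraic, then $\Sigma$ is empty.
\item If $k_\infty/k$ is anticyclotomic, then $\Sigma$ consists of the restrictions of the non-trivial even primitive Dirichlet characters $\psi$ with $\psi(p)=1$.
\end{enumerate}
\end{theorem}

The failure in part b) is of the kind found in \cite{Ki,JS}. We include it because it shows that the anticyclotomic direction is the only one in which the defect is unbounded.

\section{The partition and ranks of regulators}

\subsection{A partition of the $p$-adic primes}\label{sec_partition}

In this subsection $L$ is an arbitrary number field.

\begin{proposition}\label{prop_partition}
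There is a partition of $S$ into $m$ blocks, stable under all automorphisms of $L$, with the following property. Let $C\subseteq\Qp^S$ be the algebra of functions which are constant on each block, and let $\Ht$ be the $C$-submodule of $\calH$ generated by $H$. Then
\[
\dim\Ht/H=m-1-\dgen(L).
\]
\end{proposition}

\begin{proof}
We put $w$ and $w'$ into the same block if $f(w)=f(w')$ for all $\lambda\in\Omega$ and all $f\in N(\lambda)$. This partition is stable under automorphisms of $L$, and $N(\lambda)\subseteq C$ for all $\lambda\in\Omega$.

The dimension of $N(\lambda)$ is constant on $\Omega$. By Cramer's rule, each $f\in N(\lambda)$ with $\lambda\in\Omega$ therefore extends to a regular map $\mu\mapsto f_\mu\in N(\mu)$ on a Zariski neighbourhood of $\lambda$. In particular, if $w$ and $w'$ lie in different blocks, the set of $\lambda\in\Omega$ for which $N(\lambda)$ separates them is Zariski open and non-empty. We fix $\lambda$ in the intersection of $\Omega$ with these finitely many sets. Then $N(\lambda)$ contains the constants and separates the blocks, so it generates $C$ as an algebra.

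We set $W:=H+C\lambda$. Then $H\subseteq W\subseteq\Ht$ and
\[
\dim W/H=\dim C-\dim N(\lambda)=m-1-\dgen(L).
\]
It remains to show that $W$ is stable under $C$, and for this it suffices to show that $fH\subseteq W$ for each $f\in N(\lambda)$.

Let $\lambda'\in H$ and put $f(t):=f_{\lambda+t\lambda'}$. This is a rational function of $t$ which is regular at $0$ and satisfies $f(0)=f$. For all but finitely many $t\in\Qp$ we have
\[
f(t)\in C\quad\text{and}\quad f(t)(\lambda+t\lambda')\in H .
\]
Differentiating at $t=0$ gives $f'(0)\in C$ and $f\lambda'+f'(0)\lambda\in H$. Hence $f\lambda'\in W$.
\end{proof}

\subsection{Matrices of logarithms}\label{sec_ranks}

We will use the following results. Part a) is the Baker--Brumer theorem \cite{Br}. Parts b) and c) are special cases of the rank estimate of Roy \cite[\S4]{Ro}, which extends a theorem of Waldschmidt \cite{Wa} and holds in the $p$-adic as well as the complex setting. Part c) is known as the strong six exponentials theorem.

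\begin{theorem}\label{thm_trans}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item The kernel of $\log_p\colon\Qb^\times\otimes_\Z\Qb\to\calL$ is the line spanned by $p\otimes1$.
\item An $r\times n$ matrix whose entries lie in $\calL$ and are linearly independent over $\Qb$ has rank at least $h(r,n)$.
\item A $2\times3$ matrix with entries in $\calL$ has rank $2$ if its rows are linearly independent over $\Qb$ and its columns are linearly independent over $\Qb$.
\end{enumerate}
\end{theorem}

Let $L/\Q$ be Galois with group $G$, and let $D$ be the decomposition group of $w_0$. For $g\in G$ the map $y\mapsto\log_p(gy)$ defines an element $\log_g\in\calH_\K$ supported at $g^{-1}w_0$. The elements $\log_g$ and the normalized valuations $\ord_w$ form a basis of $\calH_\K$. The action of $G$ is given by $\sigma\log_g=\log_{g\sigma^{-1}}$ and $\sigma\,\ord_w=\ord_{\sigma w}$.

For a subgroup $B\subseteq G$ we define the $G$-submodule
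\[
R_B:=\Bigl\langle\,\sum_{b\in B}\log_{bg}\ :\ g\in G\Bigr\rangle_\K\subseteq\calH_\K .
\]
For a $G$-stable subgroup $U'\subseteq U$ and an irreducible character $\chi$, let $\rho_\chi(B,U')$ be the multiplicity of $\chi$ in the quotient of $U'_\K$ by the annihilator of $R_B$. We write $V_\chi$ for a representation over $\Qb$ with character $\chi$.

\begin{lemma}\label{lem_rank}
Let $\chi\ne1$ have multiplicity $n$ in $U'_\K$. Then $\rho_\chi(B,U')\ge h(\dim V_\chi^B,n)$.
\end{lemma}

\begin{proof}
Put $V:=V_\chi$ and $\Phi:=\Hom_G(V,U'\otimes\Qb)$. Then the $\chi$-isotypic part of $U'\otimes\Qb$ is $V\otimes\Phi$, and $\dim\Phi=n$. The element $\sum_b\log_{bg}$ sends $v\otimes\phi$ to $\log_p\phi(\sum_b bg\,v)$. As $g$ varies, the operators $\sum_b bg$ span $\Hom(V,V^B)$, because $V$ is absolutely irreducible. So the annihilator of $R_B$ in $(V\otimes\Phi)_\K$ is $V_\K\otimes\Phi_0$, where $\Phi_0\subseteq\Phi_\K$ is the right kernel of the $\K$-linear extension of the pairing
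\[
V^B\times\Phi\longrightarrow\calL,\qquad (v,\phi)\mapsto\log_p\phi(v).
\]
Thus $\rho_\chi(B,U')$ is the rank of a matrix of this pairing. Its entries are the logarithms of a basis of $V^B\otimes\Phi$. Since $\chi\neq1$, they are linearly independent over $\Qb$ by Theorem \ref{thm_trans} a). We conclude by Theorem \ref{thm_trans} b).
\end{proof}

We put $u_\chi:=\dim V_\chi^{\langle c\rangle}$. For $\chi\ne1$, Dirichlet's unit theorem shows that $\chi$ has multiplicity $u_\chi$ in $(\mathcal O_L^\times)_\K$ and multiplicity $u_\chi+\dim V_\chi^D$ in $U_\K$.

\begin{lemma}\label{lem_cyc}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item If $D\subseteq B$ and $\chi\ne1$, then $\rho_\chi(B,U)\ge\dim V_\chi^B-\delta_\chi$, with equality for $B=D$.
\item If $\chi(1)\le2$ and $\chi(c)>0$, then $\delta_\chi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R_D=\K^S\lcyc$, and so $R_D\cap H_\K\simeq N(\lcyc)_\K$. By Lemma \ref{lem_defect}, a character $\chi\ne1$ has multiplicity $\delta_\chi$ in the dual of this module. On the other hand, $R_B$ is a submodule of $R_D$ isomorphic to $\K[G/B]$, and $\rho_\chi(B,U)$ is the multiplicity of $\chi$ in the dual of $R_B/(R_B\cap H_\K)$. This proves a).

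The $G$-invariant elements of $N(\lcyc)$ are the constants, so $\delta_1=0$. Let $\chi\ne1$ be as in b) and put $b:=\dim V_\chi^D\le2$. Then $u_\chi=\chi(1)\ge b$. Part a) and Lemma \ref{lem_rank} give $\delta_\chi\le b-h(b,2b)=b/3<1$.
\end{proof}

\subsection{Auxiliary results}

The following inequalities govern the exchange of rank between a character and its quadratic twist.

\begin{lemma}\label{lem_ineq}
Let $u,u'>0$ be real numbers, and let $0\le a\le u^2/u'$ and $0\le a'\le u'^2/u$. Put
\[
r:=a+a',\qquad \Theta:=h(r,u+a)+h(r,u'+a').
\]
\begin{enumerate}[label=\alph*)]
\item One has $\Theta\ge2(au'+a'u)/(u+u')$.
\item If $a\le u$ and $u'\le u\le\frac53u'$, then $\Theta\ge r$.
\item If $u'\le u$, then $\Theta\ge r$ or $h(r,u'+a')\ge a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) By homogeneity we may assume that $u+u'=1$. For fixed $u$, the left hand side is concave and the right hand side is linear in $(a,a')$. So it is enough to check the four vertices of the rectangle $[0,u^2/u']\times[0,u'^2/u]$. At $(0,0)$ both sides vanish.

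At $(u^2/u',0)$ we have $u+a=u/u'$. After division by $u^2$ the assertion reads
\[
\frac1{1-u^2}+\frac{u'}{u^2+u'^2}\ge2 .
\]
If $u\le1/2$, then $u^2+u'^2\le u'$ and both summands are at least $1$. If $u\ge1/2$, then $u^2+u'^2\le u$, and the left hand side is at least
\[
1+\frac{u^2}{1-u^2}+\frac{1-u}{u}\ \ge\ 1+2\sqrt{\frac u{1+u}}\ \ge\ 1+\frac2{\sqrt3}.
\]
The vertex $(0,u'^2/u)$ is symmetric to this one.

At the last vertex we have $u+a=u/u'$ and $u'+a'=u'/u$, so that $r=u/u'+u'/u-1\ge1$. The assertion becomes
\[
\frac{r(r^2+r+2)}{2r^2+r+1}\ \ge\ 2(u^2+u'^2)=\frac{2(r+1)}{r+3}.
\]
After clearing denominators this is $(r-1)(r^3+r^2+2)\ge0$.

b) For $r>0$ the inequality $\Theta\ge r$ is equivalent to
\begin{equation}\label{Qineq}
Q(a,a'):=(u+a)(u'+a')-(a+a')^2\ge0 .
\end{equation}
The function $Q$ is concave. Put $z:=u'/u\in[3/5,1]$. At the vertices of the rectangle $[0,u]\times[0,z^2u]$ the function $Q/u^2$ takes the values
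\[
z,\qquad 2z-1,\qquad z+z^2-z^4,\qquad (1-z)(z^3+z^2+z-1),
\]
all of which are non-negative.

c) The inequality $h(r,u'+a')\ge a'$ is equivalent to $au'\ge a'^2$. If it fails, then $a<a'\le u'\le u$. In this case $u+a\ge r$ and $u'+a'\ge r$, so (\ref{Qineq}) holds.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Proof of Theorem \ref{thmA}}

We keep the notation of Section \ref{sec_ranks} and take $C$, $\Ht$ and $m$ from Proposition \ref{prop_partition}. Let $A$ be the stabilizer of the block $S_0$ which contains $w_0$. Since $G$ is transitive on $S$, we have $D\subseteq A$ and $m=[G:A]$, and $A$ is transitive on $S_0$. The elements $\log_\sigma$ supported on the block $g^{-1}S_0$ are those with $\sigma\in Ag$. In particular, $R_A=C_\K\lcyc\subseteq\Ht_\K$.

We put $a_\chi:=\dim V_\chi^A$, so that $m=\sum_\chi\chi(1)a_\chi$, and we let $e_\chi$ be the multiplicity of $\chi$ in the dual of $(\Ht/H)_\K$. Proposition \ref{prop_partition} gives
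\begin{equation}\label{basic}
\dgen(L)=m-1-\sum_\chi\chi(1)e_\chi\le\sum_{\chi\ne1}\chi(1)(a_\chi-e_\chi).
\end{equation}
The dual of $(\Ht/H)_\K$ is the quotient of $U_\K$ by the annihilator of $\Ht$. Therefore
\begin{equation}\label{lower}
e_\chi\ge\rho_\chi(B,U')\qquad\text{whenever }R_B\subseteq\Ht_\K\text{ and }U'\subseteq U .
\end{equation}
A character $\chi\ne1$ has multiplicity at least $\dim V_\chi^D\ge a_\chi$ in $U_\K$. So Lemma \ref{lem_rank} yields $e_\chi\ge h(a_\chi,a_\chi)=a_\chi/2$, and (\ref{basic}) shows that
\begin{equation}\label{half}
\dgen(L)\le\frac{m-1}2 .
\end{equation}

The $C$-module $\Ht$ is the direct sum of its components at the $m$ blocks, and $G$ permutes these transitively. Hence $m$ divides $\dim\Ht$. By (\ref{dimH}) and Proposition \ref{prop_partition},
\[
\dim\Ht=r_2(L)+m+\dleo(L)-\dgen(L).
\]
Since $L/\Q$ is Galois, $r_2(L)$ is either $0$ or $m|A|/2$. It follows that $\dleo(L)-\dgen(L)$ is an integral multiple of $m/2$. By (\ref{half}) it is greater than $-m/2$, so it is non-negative. \qed

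\subsection{Proof of Theorem \ref{thmB}}

We retain the notation of the previous subsection. Let $U_A\subseteq U$ be the group of $S$-units $y$ for which $w\mapsto\ord_w(y)$ is constant on each block. A character $\chi\ne1$ has multiplicity $u_\chi+a_\chi$ in $(U_A)_\K$. We put $u'_\chi:=\chi(1)-u_\chi$.

\begin{lemma}\label{lem_constraint}
For each $\chi\ne1$ we have $a_\chi u'_\chi\le u_\chi^2$.
\end{lemma}

\begin{proof}
Call an element of $\calH_\K$ \emph{unramified} if it is a linear combination of the $\ord_w$. The valuation map $U\to\Z^S$ has finite cokernel, so $H_\K$ contains no non-zero unramified element. Neither does $\Ht_\K$. Otherwise we could project such an element to a block and translate it by $G$. This would give an $m$-dimensional space of unramified elements in $\Ht_\K$, whereas $\dim\Ht/H<m$.

Now let $\lambda$ be a linear combination of the $\log_g$ which vanishes on $\mathcal O_L^\times$. We claim that it vanishes on $U_A$. There is an unramified $\mu=\sum_w b_w\ord_w$ with $\lambda+\mu\in H_\K$. We project $\lambda+\mu$ to $S_0$ and average over $A$. The result lies in $\Ht_\K$ and has the form
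\[
x\sum_{g\in A}\log_g+\;\bar b\sum_{w\in S_0}\ord_w,
\]
where $x\in\K$ and $\bar b$ is the mean of the $b_w$ over $S_0$. The first term lies in $R_A\subseteq\Ht_\K$, so $\bar b=0$. The same argument applies to the translates of $\lambda+\mu$ by $G$, and hence the $b_w$ have sum zero on every block. Thus $\mu$ vanishes on $U_A$, and the claim follows.

By the claim, $\rho_\chi(\{1\},U_A)=\rho_\chi(\{1\},\mathcal O_L^\times)\le u_\chi$. Lemma \ref{lem_rank} now gives $h(\chi(1),u_\chi+a_\chi)\le u_\chi$, which is the assertion.
\end{proof}

In particular, $u_\chi=0$ implies $a_\chi=0$.

Let $\eps$ be the quadratic character of $G$ which belongs to the given imaginary quadratic field $k$. Then $\eps(c)=-1$, and so $u_{\chi\eps}=u'_\chi$. Since $p$ does not split in $k$, the character $\eps$ is non-trivial on $D$, and $A_0:=A\cap\ker(\eps)$ has index $2$ in $A$. For the same reason, the norm from $L$ to $k$ of any element of $U$ has a positive power in $p^\Z$. Therefore $\sum_g\eps(g)\log_g$ lies in $H_\K$. The projections of this element and of $\lcyc$ to the blocks span $R_{A_0}$. Thus $R_{A_0}\subseteq\Ht_\K$.

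We put $a'_\chi:=a_{\chi\eps}$ and $r_\chi:=a_\chi+a'_\chi=\dim V_\chi^{A_0}$. We call $\chi$ \emph{mixed} if $u_\chi$ and $u'_\chi$ are both positive. In this case $\chi\eps$ is mixed as well, and (\ref{lower}) and Lemma \ref{lem_rank} give
\begin{equation}\label{pair}
e_\chi\ge h(r_\chi,u_\chi+a_\chi),\qquad e_{\chi\eps}\ge h(r_\chi,u'_\chi+a'_\chi).
\end{equation}
By Lemma \ref{lem_constraint}, applied to $\chi$ and to $\chi\eps$, the numbers $u_\chi,u'_\chi,a_\chi,a'_\chi$ satisfy the hypotheses of Lemma \ref{lem_ineq}.

\medskip
\emph{Proof of part a).} We take $F:=L^A$, which lies in $\Qp$ because $D\subseteq A$. For mixed $\chi$, Lemma \ref{lem_ineq} a) and (\ref{pair}) show that
\[
\chi(1)(e_\chi+e_{\chi\eps})\ge2\bigl(a_\chi u'_\chi+a_{\chi\eps}u'_{\chi\eps}\bigr).
\]
If $\chi$ is not mixed, then $a_\chi u'_\chi=0$. Summing over $\chi$ we obtain
\[
\sum_\chi\chi(1)e_\chi\ge2\sum_\chi a_\chi u'_\chi .
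\]
The sum on the right is the dimension of the $(-1)$-eigenspace of $c$ on $\K[G/A]$, which is $r_2(F)$. So (\ref{basic}) gives
\[
\dgen(L)\le m-1-2r_2(F)=r_1(F)-1 .
\]

\emph{Proof of part b).} Since $\dgen(L)\ge0$, part a) shows that $F$ has a real place. Hence $A$ contains a conjugate of $c$, and $a_\chi\le u_\chi$ for all $\chi$.

We estimate the right hand side of (\ref{basic}) on each set $\{\chi,\chi\eps\}$. The set $\{1,\eps\}$ contributes at most $0$, because $a_\eps=0$. In each of the other sets we choose $\chi$ with $u_\chi\ge u'_\chi$.

Suppose that $\chi(c)\le\chi(1)/4$, that is, $u_\chi\le\frac53u'_\chi$. Then $\chi$ is mixed, and Lemma \ref{lem_ineq} b) and (\ref{pair}) give
\begin{equation}\label{good}
e_\chi+e_{\chi\eps}\ge a_\chi+a_{\chi\eps}.
\end{equation}
So the contribution is at most $0$, whether or not $\chi=\chi\eps$.

Suppose that $\chi(c)>\chi(1)/4$. Then $\chi\ne\chi\eps$, and either (\ref{good}) holds or $e_{\chi\eps}\ge a_{\chi\eps}$. For mixed $\chi$ this is Lemma \ref{lem_ineq} c). Otherwise $u_{\chi\eps}=0$ and hence $a_{\chi\eps}=0$. Moreover, $a_\chi-e_\chi\le\delta_\chi$ by (\ref{lower}) and Lemma \ref{lem_cyc} a). In either case the contribution is at most $\chi(1)\delta_\chi$.

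This proves the inequality, and the last assertion of the theorem is Lemma \ref{lem_cyc} b). \qed

\subsection{Proof of Theorem \ref{thmC}}

Let $k_\infty=k_\lambda$ with $\lambda$ as in (\ref{slope}). We put $\calA:=(\Qb\cap k_\frp)^\times\otimes_\Z\Qb$ and write $P\subseteq\calA$ for the line spanned by $p\otimes1$. We extend $\lambda$, $\varphi$ and the $p$-adic valuation $\Qb$-linearly to $\calA$.

\begin{lemma}\label{lem_kernel}
Assume that $st\ne0$. Then the kernel of $\lambda$ on $\calA/P$ has dimension at most $2$. It is zero if the slope is algebraic.
\end{lemma}

\begin{proof}
If the slope is algebraic, we may take $s$ and $t$ algebraic. By Theorem \ref{thm_trans} a), the equation $\lambda(y)=0$ implies
\[
s(y+\varphi y)+\frac{t}{\sqrt{d_k}}(y-\varphi y)\in P .
\]
Separating the two eigenspaces of $\varphi$ we find $y-\varphi y=0$ and $y+\varphi y\in P$, so $y\in P$.

Let the slope be transcendental, and suppose that $y_1,y_2,y_3\in\ker(\lambda)$ are linearly independent modulo $P$. Consider the $2\times3$ matrix whose $i$-th column has the entries $\log_p(y_i+\varphi y_i)$ and $\log_p(y_i-\varphi y_i)$. The sum of its rows is $(2\log_py_i)_i$. So the columns are linearly independent over $\Qb$ by Theorem \ref{thm_trans} a). The matrix is non-zero and its first row is a transcendental multiple of the second. Hence its rows are linearly independent over $\Qb$ and its rank is $1$. This contradicts Theorem \ref{thm_trans} c).
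\end{proof}

Let $L/k$ be a finite abelian extension. The restriction $\lambda_L$ of $\lambda$ has the components $\lambda\circ N_{L_w/k_\frp}\ne0$ and cuts out $Lk_\infty/L$. Let $L_0$ be the decomposition field of $\frp$ in $L/k$. The $p$-adic primes of $L$ and $L_0$ correspond bijectively, and the norm map on $S$-units has finite cokernel. Thus $N(\lambda_L)=N(\lambda_{L_0})$, and we may assume that $L=L_0\subseteq k_\frp$.

Put $\Delta:=\Gal(L/k)$. The component of $\lambda_L$ at $g^{-1}w_0$ is $y\mapsto\lambda(gy)$. This identifies $N(\lambda_L)_\K$ with the ideal
\[
\{x\in\K[\Delta] : \lambda(xy)=0\text{ for all }y\in U_\K\},
\]
which is defined over $\Qp$. For a character $\chi\ne1$ of $\Delta$ let $U_\chi\subseteq\calA$ be the $\chi$-eigenspace of $U\otimes\Qb$. It has dimension $2$ and depends only on $\chi$, viewed as a character of $\Gal(\Qb/k)$. We define
\[
\Sigma:=\{\chi\ne1 : \chi\text{ is trivial on the decomposition group of }\frp\text{ and }\lambda(U_\chi)=0\}.
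\]
The formula for the defect now follows from Lemma \ref{lem_defect}, and $\Sigma$ is stable under $\Gal(\K/\Qp)$. Note that $P$ and the spaces $U_\chi$ lie in different eigenspaces of $\Gal(\Qb/k)$, so their sum is direct.

If $st\ne0$, Lemma \ref{lem_kernel} shows that $2\cdot\#\Sigma\le2$, and that $\Sigma$ is empty for an algebraic slope. An element of $\Sigma$ is then fixed by $\Gal(\K/\Qp)$.

Let $t=0$ and suppose that $\chi\in\Sigma$. Choose $y\in U_\chi$ with non-zero valuation. By Theorem \ref{thm_trans} a) we have $y+\varphi y\in P$. Both $y$ and $\varphi y$ are eigenvectors for non-trivial characters of $\Gal(\Qb/k)$, so $y+\varphi y=0$. This is impossible because $\varphi$ preserves the valuation. Part a) is proved.

Finally, let $s=0$. The space $P$ is fixed by $\varphi$, so Theorem \ref{thm_trans} a) shows that $\chi\in\Sigma$ if and only if $\varphi$ acts trivially on $U_\chi$. This forces $\chi$ to be invariant under conjugation by $\varphi$, so that the field $L$ cut out by $\chi$ is abelian over $\Q$. In that case $\chi$ has two extensions $\psi$ and $\psi\eps$ to $\Gal(L/\Q)$, where $\psi$ is even and non-trivial. The decomposition group of $p$ is $\langle\varphi\rangle$, and $\eps(\varphi)=-1$. The units span a line in $U_\chi$ with character $\psi$. The quotient by this line embeds into the permutation module on $S$, so $\varphi$ acts trivially on it. Hence $\chi\in\Sigma$ if and only if $\psi(\varphi)=1$, that is, $\psi(p)=1$. This proves part b). \qed

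\medskip
Parts a) and b) of the Main Theorem are contained in Theorems \ref{thmA} and \ref{thmB} b). Part c) follows from Theorem \ref{thmC} a), since the order of a root of unity in $\Qp$ divides $2(p-1)$.

We end with a consequence for the elliptic $\frp$-units $\kappa_1,\kappa_2$ of Bley and Hofer. Assume that $L/k$ and $p$ satisfy the hypotheses of the main theorem of \cite{BH}, and let $\eta\in L$ be the elliptic unit which occurs in it. For $(n_1,n_2)\in\Zp^2\setminus\{0\}$ put $\kappa:=n_1\kappa_1+n_2\kappa_2$. That theorem says that
\[
\ord_{w_0}(g\kappa)=\lambda(g\eta)\qquad\text{for all }g\in\Gal(L/k),
\]
where $\lambda=(n_1\pi_{\omega_2}+n_2\pi_{\omega_1})\circ\log_p$ in the notation of \cite{BH}. This is a non-zero map of the form (\ref{slope}).

\begin{corollary}
Assume that $k_\lambda/k$ is neither cyclotomic nor anticyclotomic. Then there are at most two characters $\chi\ne1$ of $\Gal(L/k)$ for which the $\chi$-component of $\eta$ is non-zero and that of $\kappa$ is zero.
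\end{corollary}

\begin{proof}
For such characters the $\chi$-components of $\eta$ lie in the kernel of $\lambda$ and are linearly independent modulo $P$. Apply Lemma \ref{lem_kernel}.
\end{proof}

\end{document}
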